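\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\Cart}{\mathbf{Cart}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\res}{res}

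\title{Differential Characters from Skeletal Diffeologies:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scalbi \cite{Scalbi} attached a simplicial presheaf $\MM_k$ to every smooth manifold $M$ and integer $k\geq 0$, and proved that its $k$th cohomology with coefficients in $U(1)$ is the group of Cheeger--Simons differential characters,
\[
H^k_\infty(\MM_k,U(1))\cong \hat H^{k+1}(M;\Z).
\]
We give a short proof of this theorem. Its main step, that a smooth thin-invariant holonomy has a curvature form, follows from Taylor's formula and the subdivision of an $n$-simplex into $2^n$ simplices of half the size.
\end{abstract}

\noindent\textbf{Keywords:} differential characters, diffeological spaces, thin homotopy, higher holonomy.

\section{Introduction}

Take a curved triangle in $\R^3$ and multiply its three coordinates by independent factors $t_1,t_2,t_3$. If two of the factors are zero, the triangle is squashed into a line. It is then \textit{thin}, and the holonomy around its boundary is trivial. The logarithm of the holonomy is therefore a function of $(t_1,t_2,t_3)$ that vanishes on the three axes, and such a function has no linear term. So thin invariance alone forces the holonomy around a triangle of size $\eps$ to differ from $1$ by $O(\eps^2)$, as it must if it comes from a curvature $2$-form. The same observation works in every dimension, and our proof is built on it.

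Thin homotopies were used by Caetano--Picken \cite{CP} to axiomatize holonomy. Scalbi \cite{Scalbi} encodes thinness by Kihara's skeletal diffeologies: a simplex is thin if it locally factors through a space of dimension at most $k$. Smooth families of thin simplices in $M$ form a simplicial presheaf $\MM_k$ on Cartesian spaces, and the main result of \cite{Scalbi} is the following.

\begin{theorem*}[Theorem \ref{thm:main}]
For every smooth manifold $M$ without boundary and every $k\geq0$, the abelian groups $H^k_\infty(\MM_k,U(1))$ and $\hat H^{k+1}(M;\Z)$ are isomorphic.
\end{theorem*}

We keep the two-part plan of \cite{Scalbi}. First, Jardine's universal coefficient spectral sequence identifies the cohomology with a group of smooth holonomies. Second, each holonomy is shown to have a curvature, which is defined by differentiation and recovered by subdivision. For the second part Scalbi adapts ideas of Schreiber--Waldorf \cite{SW}.

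The closest earlier results to our key step, Lemma \ref{lem:key}, characterize differential forms among cochains. Such results are due to F\'elix--Lavendhomme \cite{FL} and Kock \cite{Kock} in synthetic differential geometry. Arias Abad \cite[Theorem A.10]{AA} gives a version for alternating, subdivision invariant singular cochains that vanish on thin simplices, which he deduces from a cubical one. Lemma \ref{lem:key} is a variant for cocycles, and we prove it directly. That vanishing on degenerate simplices makes a leading Taylor term multilinear is a familiar point from \cite{Kock} and \cite{Lackman}. The subdivision we use is Freudenthal's \cite{Freudenthal,EG}; Chandra--Singh \cite{ChS} use it for a related sewing argument. Extended and compact simplices are compared by acyclic models \cite{EM}, as in Kihara \cite{Kihara}.

\subsection{Motivation}

The statement is simple, but the proof in \cite{Scalbi}, the only one we know of, draws on a good deal of machinery. We shorten it in four places.
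\begin{enumerate}[label=(\arabic*)]
\item The curvature is constructed only on $\R^N$, where the rescaling above is available. Uniqueness then glues the resulting forms. This replaces the proof of independence of choices by an auxiliary homotopy and Fa\`a di Bruno's formula.
\item The curvature identity follows from the estimate $2^{nm}\cdot2^{-m(n+1)}\to0$. This replaces the Van Est map, the Riemann integral of \cite{Lackman}, and the behaviour of barycentric subdivision under permutations.
\item Smoothness of a character follows from the prism operator, and the passage to compact simplices from an explicit map. This replaces the good neighborhoods and the hexagon of \cite{SS}, and the weak equivalence theorem of \cite{Kihara}.
\item The required Ext groups are computed by evaluating an injective resolution at a point. This replaces a comparison of several model categories.
\end{enumerate}
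Beyond textbook facts, the only result we quote is Jardine's spectral sequence, which holds for any simplicial presheaf on any small site. No lemma of \cite{Scalbi} and no characterization of forms is assumed.

\subsection{Outline}

Section \ref{sec:diff} defines $\MM_k$ and records two standard chain homotopies. Section \ref{sec:local} states the spectral sequence and computes the Ext groups. Section \ref{sec:main} proves the theorem, and Section \ref{sec:outlook} notes two further consequences of the argument. Appendix \ref{app:sd} constructs the subdivision operator.

\section{Diffeological Spaces}\label{sec:diff}

Throughout, $M$ is a smooth manifold without boundary, $k\geq 0$ is fixed, and
\[
n:=k+1.
\]
The site $\Cart$ consists of the open subsets of the spaces $\R^d$ that are diffeomorphic to $\R^d$, with smooth maps and good open covers. Its terminal object is $\pt=\R^0$.

\subsection{Thin Simplices}

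Let $\A^j=\{x\in\R^{j+1}\mid \sum x_i=1\}$ be the extended simplex, with vertices $e_0,\dots,e_j$, and let $\Delta^j\subset\A^j$ be their convex hull. Dropping the coordinate $x_0$ identifies $\A^j$ with $\R^j$, so that $e_0=0$ and $e_1,\dots,e_j$ is the standard basis.

A \textbf{$j$-simplex} in a diffeological space $X$ is a plot $\A^j\to X$. These form the simplicial set $S_e(X)$. We write $C_*(X)$ for its unnormalized integral chain complex, $Z_*(X)$ for the cycles, and $\iota_j\in C_j(\A^j)$ for the identity simplex. A \textbf{compact $j$-simplex} in $M$ is a map $\Delta^j\to M$ that extends smoothly to a neighborhood of $\Delta^j$ in $\A^j$. Compact simplices give a complex $C^\Delta_*(M)$ with cycles $Z^\Delta_*(M)$. For both kinds of simplices we put $\int_\sigma\omega=\int_{\Delta^j}\sigma^*\omega$, and Stokes' theorem holds.

For $U\in\Cart$, let $D(U,M)$ be the diffeological space of smooth maps $U\to M$. A $j$-simplex in it is a smooth map $\A^j\times U\to M$. We call $c\in C_*(D(U,M))$ a \textbf{family} of chains, and write $c_u\in C_*(M)$ for its value at $u\in U$.

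\begin{definition}[\cite{Scalbi}]
A plot of $X$ is \textbf{thin} if it is locally of the form $q\circ f$, where $f$ is smooth and $q$ is a plot of $X$ whose domain has dimension at most $k$. The thin plots form the $k$\textbf{-skeletal diffeology} $X_k$. The simplicial presheaf $\MM_k$ on $\Cart$ is
\[
\MM_k(U):=S_e\big(D(U,M)_k\big).
\]
\end{definition}

Thus the chain complex of $\MM_k(U)$ is the subcomplex of $C_*(D(U,M))$ spanned by the thin simplices. Every simplex of dimension at most $k$ is thin, so \emph{the two complexes agree in degrees at most $k$}. Smooth maps preserve thinness, and an $n$-form pulls back to zero along a thin simplex.

\begin{definition}[\cite{CS}]
A \textbf{differential character} of degree $k+1$ is a homomorphism $\chi\colon Z^\Delta_k(M)\to U(1)$ for which there is a form $\omega\in\Omega^{n}(M)$, its \textbf{curvature}, such that
\begin{equation}\label{eq:curv}
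\chi(\partial c)=\exp\Big(2\pi\ii\int_c\omega\Big)
\end{equation}
for all $c\in C^\Delta_{n}(M)$. Differential characters form the group $\hat H^{k+1}(M;\Z)$.
\end{definition}

\subsection{Two Chain Homotopies}

The prism operator \cite[proof of Theorem 2.10]{Hatcher} turns a homotopy into a chain homotopy. Its formula involves only affine maps. Hence it applies to smooth homotopies, parametrized by $\R$ for extended simplices and by $[0,1]$ for compact ones.

Linear contractions show in this way that $C_*(\A^j)$ and $C^\Delta_*(\Delta^j)$ have no homology in positive degrees. For $U=\R^d$, the homotopy $(s,f)\mapsto f(s\,\cdot)$ of $D(U,M)$ gives an operator $P$ on families with
\begin{equation}\label{eq:prism}
c-c_0=\partial Pc+P\partial c ,
\end{equation}
where $c_0$ is regarded as a constant family.

\begin{lemma}[Acyclic models]\label{lem:models}
Let $r_j\in C_j(\A^j)$, $j\geq 0$, be chains with $r_0=\iota_0$ such that the operator $R\sigma:=\sigma_*r_j$ commutes with $\partial$ on every manifold. Then there are chains $t_j\in C_{j+1}(\A^j)$ such that $T\sigma:=\sigma_*t_j$ satisfies
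\[
R-\id=\partial T+T\partial .
\]
For every $j$-chain $c$, every $(j+1)$-form $\eta$ and every $j$-form $\omega$,
\[
\int_{Tc}\eta=0\qquad\text{and}\qquad\int_{Rc}\omega=\int_c\omega .
\]
The same holds for compact simplices, with $\Delta^j$ in place of $\A^j$.
\end{lemma}

\begin{proof}
Put $t_0=0$. If $j\geq1$ and the identity holds in degrees below $j$, then $r_j-\iota_j-T\partial\iota_j$ is a cycle. By acyclicity it is the boundary of some $t_j$, and the identity follows in degree $j$. Each simplex of $Tc$ factors through $\A^j$, so $\int_{Tc}\eta=0$. Consequently $\int_{Rc-c}\omega=\int_{Tc}d\omega+\int_{T\partial c}\omega=0$. The compact case is identical.
\end{proof}

\section{Local Homotopy Theory}\label{sec:local}

For a simplicial presheaf $X$ and a sheaf of abelian groups $A$, put
\[
H^j_\infty(X,A):=\pi_0\R\mathrm{Map}(X,K(A,j)),
\]
with the derived mapping space taken in the local injective model structure. Let $\tilde H_p(X)$ be the sheafification of the presheaf $U\mapsto H_p(X(U);\Z)$. As a coefficient sheaf, $U(1)$ means $C^\infty(-,U(1))$.

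\begin{proposition}[\cite{Jardine}, Corollary 8.28]\label{prop:ss}
For any such $X$ and $A$ on a small site there is a first quadrant spectral sequence
\[
E_2^{p,q}=\Ext^q\big(\tilde H_p(X),A\big)\Rightarrow H^{p+q}_\infty(X,A),
\]
where $\Ext$ is taken in abelian sheaves and $d_r$ has bidegree $(1-r,r)$.
\end{proposition}

\begin{lemma}\label{lem:ext}
Let $\underline B$ be the constant sheaf on $\Cart$ associated with an abelian group $B$. Then $\Ext^q(\underline B,U(1))=0$ for $q>0$.
\end{lemma}

\begin{proof}
Since $\pt$ is terminal, $\Hom(\underline B,I)=\Hom(B,I(\pt))$ for every abelian sheaf $I$. The functor $I\mapsto I(\pt)$ preserves injectives, because its left adjoint $B\mapsto\underline B$ is exact. It is itself exact, because $\pt$ has only trivial covers. So it sends an injective resolution of the sheaf $U(1)$ to an injective resolution of the group $U(1)$. Hence $\Ext^q(\underline B,U(1))=\Ext^q_\Z(B,U(1))$, which vanishes for $q>0$ as $U(1)$ is divisible.
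\end{proof}

\section{Skeletal Diffeologies and Differential Characters}\label{sec:main}

\begin{theorem}\label{thm:main}
For every smooth manifold $M$ without boundary and every $k\geq0$,
\[
H^k_\infty(\MM_k,U(1))\cong\hat H^{k+1}(M;\Z).
\]
\end{theorem}

We identify both sides with the following group.

\begin{definition}
A \textbf{smooth holonomy} is a homomorphism $h\colon Z_k(M)\to U(1)$ such that
\begin{enumerate}[label={\upshape(H\arabic*)}]
\item $h(\partial\sigma)=1$ for every thin $n$-simplex $\sigma$ in $M$;
\item $u\mapsto h(z_u)$ is smooth for every $U\in\Cart$ and every $z\in Z_k(D(U,M))$.
\end{enumerate}
Smooth holonomies form a group $\Hol^k(M)$.
\end{definition}

\subsection{The Derived Mapping Space}

\begin{proposition}\label{prop:hol}
There is an isomorphism $H^k_\infty(\MM_k,U(1))\cong\Hol^k(M)$.
\end{proposition}

\begin{proof}
For $p<k$, the $p$th homology of $\MM_k(U)$ involves only simplices of dimension at most $k$, so it is that of $C_*(D(U,M))$. The inclusion $C_*(M)\to C_*(D(U,M))$ of the constant families is natural in $U$, and by \eqref{eq:prism} it is a homotopy equivalence for each $U$. Hence $\tilde H_p(\MM_k)$ is constant for $p<k$.

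By Lemma \ref{lem:ext}, the spectral sequence of Proposition \ref{prop:ss} has $E_2^{p,q}=0$ for $p<k$ and $q>0$. This covers every term of total degree $k$ except $E_2^{k,0}$, and the target of every differential leaving that term. No differential enters it. Therefore
\[
H^k_\infty(\MM_k,U(1))\cong\Hom\big(\tilde H_k(\MM_k),U(1)\big).
\]

As $U(1)$ is a sheaf, an element of the right-hand side is a natural family of homomorphisms $\theta_U\colon H_k(\MM_k(U))\to C^\infty(U,U(1))$. The source of $\theta_U$ is $Z_k(D(U,M))$ modulo boundaries of thin $n$-chains. Put $h(z)=\theta_\pt[z]$, so that (H1) holds. Naturality for the points $u\colon\pt\to U$ gives
\[
\theta_U[z](u)=h(z_u).
\]
So $h$ determines $\theta$ and satisfies (H2). Conversely, for a smooth holonomy $h$ this formula defines such a $\theta$, since evaluation at $u$ preserves thinness.
\end{proof}

\subsection{Extracting the Curvature}

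\begin{proposition}\label{prop:curv}
A homomorphism $h\colon Z_k(M)\to U(1)$ is a smooth holonomy if and only if there is a form $\omega\in\Omega^n(M)$ with
\begin{equation}\label{eq:curvext}
h(\partial c)=\exp\Big(2\pi\ii\int_c\omega\Big)\qquad\text{for all }c\in C_n(M).
\end{equation}
\end{proposition}

We first treat real cocycles on Euclidean space, where simplices can be translated and rescaled.

\begin{lemma}\label{lem:key}
Let $F\colon C_n(\R^N)\to\R$ be a homomorphism that vanishes on boundaries and on thin simplices. Suppose that $u\mapsto F(\sigma_u)$ is smooth for every family $\sigma$ of $n$-simplices. Then there is a form $\omega\in\Omega^n(\R^N)$ with $F(c)=\int_c\omega$ for all $c$.
\end{lemma}

\begin{proof}
\textit{Step 1: order of vanishing.} Let $p\in\R^N$ and let $\tau=(\tau^1,\dots,\tau^N)$ be an $n$-simplex in $\R^N$. Consider the smooth function
\[
\phi(t_1,\dots,t_N)=F\big(p+(t_1\tau^1,\dots,t_N\tau^N)\big).
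\]
If at most $k$ of the $t_i$ are nonzero, the simplex lies in an affine subspace of dimension at most $k$. It is then thin, so $\phi(t)=0$. A partial derivative of order at most $k$ involves at most $k$ variables, so all such derivatives of $\phi$ vanish at $0$. The same is then true of $f(\eps):=\phi(\eps,\dots,\eps)=F(p+\eps\tau)$, and Taylor's formula gives
\begin{equation}\label{eq:taylor}
F(p+\eps\tau)=\eps^n\,G(p,\eps,\tau),\qquad G(p,\eps,\tau):=\frac1{k!}\int_0^1(1-s)^k f^{(n)}(s\eps)\,ds .
\end{equation}
The formula shows that $G(p,\eps,\tau_u)$ is smooth in $(p,\eps,u)$ for every family $\tau$.

\medskip
\textit{Step 2: the form.} For $v=(v_1,\dots,v_n)\in(\R^N)^n$, let $\ell_v$ be the simplex $y\mapsto\sum y_iv_i$, and put
\[
\omega_p(v):=n!\,G(p,0,\ell_v)=\frac{d^n}{d\eps^n}\Big|_{\eps=0}F(p+\ell_{\eps v}).
\]
This is $n!$ times the term of degree $n$ in the Taylor series of $v\mapsto F(p+\ell_v)$ at $0$. So it is a homogeneous polynomial of degree $n$ in $v$, with coefficients smooth in $p$. It vanishes when the $v_i$ are linearly dependent, because $p+\ell_{\eps v}$ is then thin. In particular it vanishes when some $v_i$ is zero, so each of its monomials contains a coordinate of each of the $n$ vectors. Having degree $n$, it is multilinear. It also vanishes when two of the $v_i$ agree. Hence $\omega$ is an $n$-form.

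\medskip
\textit{Step 3: small simplices.} Fix a simplex $\sigma\colon\R^n\to\R^N$, and for $c\in C_n(\R^n)$ put
\[
E(c):=F(\sigma_*c)-\int_c\sigma^*\omega .
\]
We must show that $E(\iota_n)=0$. Fix a linear map $A\colon\R^n\to\R^n$ and let $\lambda_{x,\eps}(y)=x+\eps Ay$. Then
\[
\sigma\circ\lambda_{x,\eps}=\sigma(x)+\eps\,\tau_{x,\eps},\qquad\text{where }\ \tau_{x,\eps}(y)=\int_0^1 d\sigma_{x+s\eps Ay}(Ay)\,ds .
\]
The family $\tau$ is smooth, and $\tau_{x,0}=\ell_v$ with $v_i=d\sigma_x(Ae_i)$. By \eqref{eq:taylor} and by the definition of the integral,
\begin{align*}
F(\sigma\circ\lambda_{x,\eps})&=\eps^n\,G(\sigma(x),\eps,\tau_{x,\eps}),\\
\int_{\lambda_{x,\eps}}\sigma^*\omega&=\eps^n\int_{\Delta^n}(\sigma^*\omega)_{x+\eps Ay}(Ae_1,\dots,Ae_n)\,dy .
\end{align*}
The two factors of $\eps^n$ are smooth in $(x,\eps)$, and both equal $\omega_{\sigma(x)}(v)/n!$ at $\eps=0$. So there is a constant $K$, depending only on $F$, $\sigma$ and $A$, with
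\begin{equation}\label{eq:small}
|E(\lambda_{x,\eps})|\leq K\eps^{n+1}\qquad\text{for }x\in\Delta^n,\ 0\leq\eps\leq1 .
\end{equation}

\textit{Step 4: subdivision.} Let $\Sd$ be the operator of Lemma \ref{lem:sd}. By Lemma \ref{lem:models} it preserves integrals, and $\Sd c-c=\partial Tc+T\partial c$. For an $n$-chain $c$, each simplex of $T\partial c$ factors through $\A^k$ and is therefore thin. Hence $E(\Sd c)=E(c)$.

The chain $\Sd^m\iota_n$ is a signed sum of $2^{nm}$ simplices $y\mapsto x+2^{-m}Ay$, with $x\in\Delta^n$ and $A$ in a finite set independent of $m$. Taking the largest $K$ over this set, \eqref{eq:small} gives
\[
|E(\iota_n)|=|E(\Sd^m\iota_n)|\leq2^{nm}\cdot K\,2^{-m(n+1)}=K\,2^{-m}.
\]
Let $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:curv}]
Suppose that \eqref{eq:curvext} holds. Then (H1) holds because $\omega$ vanishes on thin simplices. For (H2) we may take $U=\R^d$. By \eqref{eq:prism},
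\[
h(z_u)=h(z_0)\exp\Big(2\pi\ii\int_{(Pz)_u}\omega\Big),
\]
which is smooth in $u$.

Conversely, let $h$ be a smooth holonomy and let $g\colon\R^N\to M$ be any smooth map. For $c\in C_n(\R^N)$ and $s\in\R$, write $s\cdot c$ for the image of $c$ under the dilation by $s$. The function $s\mapsto h(\partial g_*(s\cdot c))$ is smooth by (H2), and it equals $1$ at $s=0$ by (H1). Write it as $\exp(2\pi\ii L(s))$ with $L$ continuous and $L(0)=0$, and put $F(c):=L(1)$.

Then $F$ is additive. It vanishes on boundaries and on thin simplices, for which the function is constantly $1$. It is smooth on a family $\sigma$ over $U$, because $(s,u)\mapsto h(\partial g_*(s\cdot\sigma_u))$ has a smooth logarithm on the contractible space $\R\times U$ that vanishes at $s=0$. Lemma \ref{lem:key} now gives a form $\omega_g\in\Omega^n(\R^N)$ with
\begin{equation}\label{eq:local}
h(\partial g_*c)=\exp\Big(2\pi\ii\int_c\omega_g\Big)\qquad\text{for all }c\in C_n(\R^N).
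\end{equation}

This form is unique. Indeed, the difference $\eta$ of two solutions has integer integrals over all simplices. By continuity in $s$ we get $\int_{s\cdot\sigma}\eta=0$ for all $s$ and $\sigma$, so $\eta=0$. Uniqueness implies
\[
\omega_{g\circ f}=f^*\omega_g\qquad\text{for all smooth }f\colon\R^{N'}\to\R^N .
\]
Hence the forms $\omega_g$ belonging to charts $g\colon\R^{\dim M}\hookrightarrow M$ agree on overlaps, and they define a form $\omega$ on $M$. Every $g$ factors through a chart on small balls, so $\omega_g=g^*\omega$ for every $g$. Finally, an $n$-simplex $\sigma\colon\R^n\to M$ is itself such a map. Taking $g=\sigma$ and $c=\iota_n$ in \eqref{eq:local} gives \eqref{eq:curvext}.
\end{proof}

\subsection{Compact Simplices}

Conditions \eqref{eq:curv} and \eqref{eq:curvext} differ only in the kind of simplex used.

\begin{proposition}\label{prop:compact}
Let $\res\colon C_*(M)\to C^\Delta_*(M)$ be the restriction map. Then $\chi\mapsto\chi\circ\res$ is an isomorphism $\hat H^{k+1}(M;\Z)\to\Hol^k(M)$.
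\end{proposition}

\begin{proof}
The smooth maps
\[
\rho_j\colon\A^j\to\Delta^j,\qquad\rho_j(x_0,\dots,x_j)=\frac{(x_0^2,\dots,x_j^2)}{x_0^2+\dots+x_j^2},
\]
commute with the face inclusions, which insert a zero coordinate. So $\rho^*\sigma:=\sigma\circ\rho_j$ defines a chain map $\rho^*\colon C^\Delta_*(M)\to C_*(M)$. Lemma \ref{lem:models} applies to both $\rho^*\circ\res$ and $\res\circ\rho^*$. The map $\res$ preserves integrals by definition, and so does $\res\circ\rho^*$ by that lemma. Hence $\rho^*$ preserves integrals as well.

In view of Proposition \ref{prop:curv}, the assignments $\chi\mapsto\chi\circ\res$ and $h\mapsto h\circ\rho^*$ are therefore homomorphisms between $\hat H^{k+1}(M;\Z)$ and $\Hol^k(M)$. Either composite of $\res$ and $\rho^*$ sends a $k$-cycle $z$ to $z+\partial Tz$, and $\int_{Tz}\omega=0$ for every $n$-form $\omega$. By \eqref{eq:curv} and \eqref{eq:curvext}, characters and holonomies are trivial on $\partial Tz$. So the two homomorphisms are mutually inverse.
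\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prop:hol} and \ref{prop:compact} give
\[
H^k_\infty(\MM_k,U(1))\cong\Hol^k(M)\cong\hat H^{k+1}(M;\Z).\qedhere
\]
\end{proof}

\section{Outlook}\label{sec:outlook}

The argument gives slightly more than the theorem.

\begin{remark}
The proof of Proposition \ref{prop:curv} uses (H1) only for simplices that factor \emph{globally} through some $\R^d$ with $d\leq k$. On the other hand, \eqref{eq:curvext} makes $h$ trivial on the boundary of every $n$-simplex whose differential has rank at most $k$. So global factorization, local factorization and the rank condition of \cite{CP} all lead to the same group $\Hol^k(M)$.
\end{remark}

\begin{remark}
In Propositions \ref{prop:hol} and \ref{prop:curv}, charts of $M$ serve only to glue the forms $\omega_g$. On a diffeological space, a compatible system $(\omega_g)$ is already a differential form. The theorem therefore holds for every diffeological space, if differential characters are defined on extended simplices by \eqref{eq:curvext}.
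\end{remark}

\appendix
\section{The Edgewise Subdivision Operator}\label{app:sd}

The subdivision below is Freudenthal's \cite{Freudenthal,EG}. Its description as a composite of chain maps is also known; see for instance \cite[Section 4.2]{Lim}.

For points $a_0,\dots,a_j$ of an affine space $V$, let $[a_0,\dots,a_j]$ be the affine simplex with these vertices. We call the vectors $a_i-a_{i-1}$ its \textbf{edges}. The affine simplices in $V$ form a simplicial set, and those in $V\times V$ form its square.

\begin{construction}
Let $\mathrm{AW}$ and $\mathrm{EZ}$ be the Alexander--Whitney map and the Eilenberg--Zilber shuffle map. Both are natural chain maps \cite[Section VIII.8]{MacLane}. Let $\mu\colon V\times V\to V$ be the midpoint map. On affine chains put
\[
\Sd:=\mu_*\circ\mathrm{EZ}\circ\mathrm{AW}\circ\mathrm{diag}_* .
\]
This is a chain map that commutes with affine maps. Explicitly,
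\begin{equation}\label{eq:sd}
\Sd[a_0,\dots,a_j]=\sum_{p=0}^j\sum_\gamma\mathrm{sgn}(\gamma)\Big[\frac{a_{b_0}+a_{c_0}}2,\dots,\frac{a_{b_j}+a_{c_j}}2\Big].
\end{equation}
Here $\gamma=((b_0,c_0),\dots,(b_j,c_j))$ runs over the lattice paths from $(0,p)$ to $(p,j)$ with steps $(1,0)$ and $(0,1)$, and $\mathrm{sgn}(\gamma)$ is the sign of the corresponding shuffle. For an arbitrary $j$-simplex put $\Sd\sigma:=\sigma_*\Sd\iota_j$. This agrees with \eqref{eq:sd} when $\sigma$ is affine.
\end{construction}

\begin{lemma}\label{lem:sd}
The operator $\Sd$ satisfies the hypotheses of Lemma \ref{lem:models}. For $m\geq0$, the chain $\Sd^m\iota_n$ is a signed sum of $2^{nm}$ simplices $y\mapsto x+2^{-m}Ay$, where $x\in\Delta^n$ and $A$ is one of the $n!$ linear maps that permute the edges of $\iota_n$.
\end{lemma}

\begin{proof}
We have $\Sd\iota_0=\iota_0$, and $\partial\Sd\sigma=\sigma_*\Sd\partial\iota_j=\Sd\partial\sigma$ because the faces of $\iota_j$ are affine. This is the first claim.

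The sum \eqref{eq:sd} has $\sum_p\binom jp=2^j$ terms. Along a path $\gamma$, the first index climbs from $0$ to $p$ and the second from $p$ to $j$. So the edges of each term are the vectors $\frac12(a_i-a_{i-1})$, $1\leq i\leq j$, in some order. Its vertices lie in the convex hull of the $a_i$. The second claim follows by induction on $m$, since an affine simplex is determined by its first vertex and its edges.
\end{proof}

\end{document}
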